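# Potential-Independent Bounds on the Mass Spectrum of the All-light Tetraquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the masses of compact all-light tetraquarks in which the only inputs are meson masses. The bounds hold for the four-body color-additive Hamiltonian with arbitrary central and spin-spin potentials, without a pointlike-diquark approximation. For any kinetic energy, including the semi-relativistic one, the $\bar{\mathbf 3}\otimes\mathbf 3$ state with $J^{PC}=2^{++}$ obeys $M\ge 2M_\rho+\frac29(M_{1P}-M_\rho)$, with analogous bounds for $0^{++}$ and $1^{+-}$. For non-relativistic quarks a stronger bound uses the whole leading meson trajectory and is exact for harmonic confinement. With observed meson masses it places the three states built from axial-vector diquarks above $1.50$, $1.62$ and $1.84$ GeV. Extensions cover every orbital angular momentum and, for symmetric orbital functions, triplet-sextet mixing.

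## 1 Introduction

Whether some light mesons contain two quarks and two antiquarks has been debated since the work of Jaffe [1]. Potential models address the question by fitting an interaction to the meson spectrum and carrying it over to four quarks. Ref. [2] does this with relativistic diquarks and Ref. [3] with a constituent quark model. Ref. [4] includes color mixing, instanton forces and meson exchange, with a fully symmetric orbital function. Lodha and Rai [5] bind pointlike diquarks with a Cornell potential. Their non-relativistic (NR) masses for the lowest $0^{++}$, $1^{+-}$ and $2^{++}$ states are 1206, 1474 and 2013 MeV, and their semi-relativistic (SR) masses are 1044, 1361 and 2040 MeV. Such predictions depend both on the fitted potential and on the treatment of the four-body problem.

Mass inequalities avoid these dependences. The decomposition of Refs. [6] places an equal-mass $\bar{\mathbf 3}\otimes\mathbf 3$ tetraquark above two mesons, but it discards the recoil energy of the pairs. Richard, Valcarce and Vijande [7,8] recover this energy by the Hall–Post method [9]. Their bounds are very accurate, but they are non-relativistic and involve two-body energies at unphysical quark masses, so the potential must be known. For baryons, Basdevant, Martin and Richard [10] related such energies to the physical $1P$–$1S$ splitting through the Bertlmann–Martin inequality [11]. Hall and Lucha [12] conjectured a semi-relativistic Hall–Post bound for bosons and treated special cases.

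The present work obtains the recoil energy of a tetraquark from physical meson masses. Theorem 1 rests on a geometric inequality for triangles and is, to our knowledge, the first recoil correction valid for an arbitrary potential and an arbitrary kinetic energy. Theorem 2 follows the strategy of Ref. [10], but integrates the whole hierarchy of Bertlmann–Martin inequalities and thereby reaches a sharp bound. Theorems 3 and 4 treat color mixing and orbital excitations.

Section 2 specifies the Hamiltonian and Section 3 derives the ground-state bounds. Decay thresholds are considered in Section 4 and Regge trajectories in Section 5. Section 6 discusses the accuracy of the bounds and the individual states.

## 2 Framework

Let 1, 2 label the quarks and 3, 4 the antiquarks, all of mass $m$. In the center of mass frame,

$$
H=\sum_{i=1}^4\omega(p_i)+\sum_{i<j}c_{ij}\left[v^0(r_{ij})P^0_{ij}+v^1(r_{ij})P^1_{ij}\right],\qquad c_{ij}=-\tfrac34\,\mathbf F_i\cdot\mathbf F_j . \tag{1}
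$$

Here $\mathbf F_i$ are the color generators and $P^s_{ij}$ projects the pair onto spin $s$. The two functions $v^0$ and $v^1$ are independent, so the spin-spin force is included non-perturbatively. The meson Hamiltonians are

$$
h^s=2\omega(p)+v^s(r). \tag{2}
$$

We consider two settings.

* **General kinematics.** The function $\omega$ depends only on $|\mathbf p|$, and $h^0,h^1$ are bounded below. This includes $\sqrt{m^2+p^2}$ and its expansion to order $p^{10}$ used in Ref. [5]. We write $M^s_0$ for the lowest level of $h^s$, and $M_1^s$ for its lowest level with $\ell\ge1$.
* **NR kinematics.** Here $\omega=m+p^2/2m$. Each $v^s$ is continuous for $r>0$, is $O(1/r)$ at the origin, and tends to $+\infty$ at large $r$. We write $M^s_\ell$ for the lowest level with orbital momentum $\ell$. It increases with $\ell$ because of the centrifugal term.

The level spacings are $\Delta^s_\ell=M^s_\ell-M^s_{\ell-1}$. As in Ref. [5], spin-orbit and tensor forces are regarded as first-order perturbations. They then shift neither $L=0$ states nor multiplet centroids, and $M^1_\ell$ is the $(2J+1)$-weighted centroid.

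For any quantity $X^s$ carrying a spin label, we define

$$
X^{[\eta]}=\eta X^0+(1-\eta)X^1 .
$$

If $0\le\eta\le1$, operator lower bounds on $h^0$ and $h^1$ combine linearly into a lower bound on $h^{[\eta]}$.

## 3 Spectroscopy

### 3.1 Meson Spectra

In the NR setting, recoil acts like a reduction of the quark mass. We therefore need the lowest level $M_\ell(\lambda)$, in the partial wave $\ell$, of

$$
h(\lambda)=2m+\lambda p^2/m+v(r),\qquad \lambda\ge1 .
$$

The spin label is suppressed, and $M_\ell(1)=M_\ell$.

**Lemma 1.** *Let $q=\lambda^{-1/2}$, $\nu=\ell+\frac32$ and $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$. Then*

$$
M_\ell(\lambda)\ \ge\ B_\ell(\lambda)\equiv\sum_{k\ge0}\frac{(\nu)_k}{k!}\,q^{\nu}(1-q)^k\,M_{\ell+k}. \tag{3}
$$

*Proof.* Put $\kappa=\lambda/m$, and let $u$ be the normalized reduced radial eigenfunction belonging to $M_\ell(\lambda)$. Use $ru$ as a trial function in the wave $\ell+1$. The extra factor $r$ contributes $\kappa$ to the energy integral, and the change of centrifugal barrier contributes $\kappa(2\ell+2)$. Hence

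$$
[M_{\ell+1}(\lambda)-M_\ell(\lambda)]\,\langle r^2\rangle\le 2\nu\kappa .
$$

For every real $\beta$,

$$
0\le\int_0^\infty\Big(u'-\frac{\ell+1}{r}u+\beta ru\Big)^2dr=\langle p^2\rangle-2\nu\beta+\beta^2\langle r^2\rangle ,
$$

so $\langle p^2\rangle\langle r^2\rangle\ge\nu^2$. The radial eigenvalue is simple and isolated, and the Feynman–Hellmann theorem gives

$$
\lambda M_\ell'(\lambda)=\kappa\langle p^2\rangle\ge\frac\nu2\,[M_{\ell+1}(\lambda)-M_\ell(\lambda)] . \tag{4}
$$

This is the Bertlmann–Martin inequality [11], written for general $\ell$. We now integrate it for all $\ell$ together.

The weight of $M_n$ in Eq. (3) is the coefficient of $z^n$ in

$$
G_\ell(z)=z^\ell\left[\frac{q}{1-(1-q)z}\right]^{\nu}.
$$

The weights are non-negative and sum to one. Since $\lambda\partial_\lambda=-\frac q2\partial_q$, differentiation gives

$$
\lambda\partial_\lambda G_\ell=\frac\nu2\,(G_{\ell+1}-G_\ell).
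$$

Fix $N\ge\ell$ and define $B^N_\ell$ by replacing $M_n$ with $M_{\min(n,N)}$ in Eq. (3). These functions satisfy Eq. (4) with equality, and $B^N_\ell(1)=M_\ell$. The differences $D_\ell=M_\ell(\lambda)-B^N_\ell(\lambda)$ therefore obey

$$
\big(\lambda^{\nu/2}D_\ell\big)'\ge\frac\nu2\,\lambda^{\nu/2-1}D_{\ell+1},\qquad D_\ell(1)=0 .
$$

At the top of the chain, $D_N=M_N(\lambda)-M_N\ge0$. Downward induction gives $D_\ell\ge0$, and monotone convergence as $N\to\infty$ gives Eq. (3). ∎

Only finitely many levels need be known, since replacing the higher ones by the last known level lowers the bound. Table 1 lists the inputs used below.

**Table 1.** Meson masses in MeV, rounded down.

| Input | Spin | $M_0$ | $M_1$ | $M_2$ | $M_3$ | $M_4$ |
|---|---|---|---|---|---|---|
| NR spectrum of [5] | 0 | 139 | 1261 | 1624 | 1953 | 2257 |
| | 1 | 772 | 1269 | 1574 | 1847 | 2107 |
| SR spectrum of [5] | 0 | 139 | 1278 | | | |
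| | 1 | 774 | 1300 | | | |
| PDG [13] | 0 | 139 | 1229 | 1670 | | |
| | 1 | 775 | 1251 | 1688 | | |

The PDG singlets are $\pi$, $b_1(1235)$ and $\pi_2(1670)$. The triplet $P$ centroid is formed from $a_0(980)$, $a_1(1260)$ and $a_2(1320)$. Choosing $a_0(1450)$ instead would raise the bounds. The $\rho_3(1690)$ stands in for the $D$ centroid.

### 3.2 Diquarks

Here a diquark is specified only by its color and spin, and its size and motion are unrestricted. In the $\bar{\mathbf 3}\otimes\mathbf 3$ state, $c_{12}=c_{34}=\frac12$, while $c_{ij}=\frac14$ for the four quark-antiquark pairs.

Let both diquarks have spin $s_d$, coupled to total spin $S$. The probability $\frac14-\langle\mathbf S_i\cdot\mathbf S_j\rangle$ that a pair is a spin singlet is

$$
\eta_d=1-s_d,\qquad \eta_\times=\frac14-\frac{S(S+1)-2s_d(s_d+1)}{8},
$$

for diquark pairs and quark-antiquark pairs respectively. For $s_d=1$ and $S=0,1,2$, this gives $\eta_\times=\frac34,\frac12,0$. We abbreviate the superscripts $[\eta_d]$ and $[\eta_\times]$ to $d$ and $\times$. Projecting Eq. (1) onto this color-spin state gives

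$$
H_T=\sum_i\omega(p_i)+\tfrac12\left[v^d(r_{12})+v^d(r_{34})\right]+\tfrac14\sum_{i=1,2}\sum_{j=3,4}v^\times(r_{ij}). \tag{5}
$$

We denote the bottom of its spectrum by $M_T$. The Pauli principle only restricts the allowed orbital functions, so a lower bound on $M_T$ holds for every isospin.

The next lemma says that three particles cannot all be in $S$ waves about one another. For a given particle $j$, take the vectors $\mathbf r_a-\mathbf r_j$ ($a\ne j$) as internal coordinates. Their conjugate momenta are the $\mathbf p_a$, and the volume element is the same for every $j$. Let $\Pi_{i|j}$ be the orthogonal projector that averages over the direction of $\mathbf r_i-\mathbf r_j$ with the other vectors fixed. For a normalized orbital function $\psi$, set

$$
e_{i|j}=1-\langle\psi|\Pi_{i|j}|\psi\rangle\ \ge 0 .
$$

**Lemma 2.** *For any three distinct particles $i,j,k$,*

$$
\min(e_{j|i},e_{k|i})+\min(e_{i|j},e_{k|j})+\min(e_{i|k},e_{j|k})\ \ge\ \tfrac13 . \tag{6}
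$$

*Proof.* Define $f_j=(r_{ij}^2+r_{kj}^2)^{-2}$, define $f_i$ and $f_k$ in the same way, and put $F=f_i+f_j+f_k$. Let $\Pi$ be either $\Pi_{i|j}$ or $\Pi_{k|j}$.

With $s=r_{ij}^2$ and $t=r_{kj}^2$, the third side satisfies $r_{ik}^2=s+t-2z\sqrt{st}$. Acting on $F$, the projector $\Pi$ averages uniformly over $z\in[-1,1]$. The average of $(a-bz)^{-2}$ is $(a^2-b^2)^{-1}$, so

$$
\Pi F=\frac1{(s+t)^2}+\frac1{4s^2+t^2}+\frac1{s^2+4t^2}
=f_j\left[1+\frac{5(1+2y)}{4+9y^2}\right],\qquad y=\frac{st}{s^2+t^2}.
$$

Since $4+9y^2-3(1+2y)=(3y-1)^2\ge0$, we have $\Pi F\le\frac83f_j$.

We now apply Schur's test with the weight $F$. The Cauchy–Schwarz inequality gives $|\Pi\psi|^2\le\Pi(|\psi|^2/F)\,\Pi F$ pointwise. The function $\Pi F$ does not depend on the direction being averaged, so integration gives

$$
\langle\psi|\Pi|\psi\rangle=\int|\Pi\psi|^2\le\int|\psi|^2\,\frac{\Pi F}{F}\le\frac83\int|\psi|^2\,\frac{f_j}{F}.
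$$

The same holds at the other two vertices. The three right-hand sides add up to $\frac83$, which proves Eq. (6). ∎

### 3.3 Tetraquark Spectra

**Theorem 1 (general kinematics).** *If $\Delta_1^d\le2\Delta_1^\times$, then*

$$
M_T\ \ge\ M_0^d+M_0^\times+\tfrac19\left(\Delta^d_1+\Delta_1^\times\right). \tag{7}
$$

The condition is automatic for $S=2$. It holds in all other cases for every input in Table 1.

*Proof.* Let $h_{i|j}=2\omega(p_i)+v(r_{ij})$, with $v=v^d$ or $v^\times$ according to the pair. Because $\sum_{j\ne i}c_{ij}=1$,

$$
H_T=\sum_j\sum_{i\ne j}\frac{c_{ij}}2\,h_{i|j}.
$$

In the coordinates centered on particle $j$, the operator $h_{i|j}$ is exactly $h^d$ or $h^\times$ acting on $\mathbf r_i-\mathbf r_j$. Thus $\langle h_{i|j}\rangle\ge M_0+\Delta_1e_{i|j}$, with the appropriate superscript. The constant terms add up to $M_0^d+M_0^\times$.

Fix $j$, let $j'$ be its diquark partner, and let $k,l$ be the other two particles. Put $W=(\Delta^d_1+\Delta_1^\times)/12$. The remaining terms centered on $j$ are

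$$
\frac{\Delta_1^d}4e_{j'|j}+\frac{\Delta_1^\times}8(e_{k|j}+e_{l|j})
=\Big[\frac W2e_{k|j}+\frac W2e_{l|j}\Big]+\sum_{a=k,l}\Big[\frac{\Delta_1^d}8e_{j'|j}+\frac{2\Delta_1^\times-\Delta_1^d}{24}e_{a|j}\Big].
$$

There is one bracket for each triangle with a vertex at $j$. In each bracket the two coefficients are non-negative and sum to $W$, so the bracket is at least $W$ times the corresponding minimum in Eq. (6). Summing over $j$ and applying Lemma 2 to the four triangles gives $4W/3$, which is the last term of Eq. (7). ∎

**Theorem 2 (NR kinematics).** *Let $\lambda_\times=(1/\sqrt2+1/\sqrt3)^2$. Then*

$$
M_T\ \ge\ B_0^d(4/3)+B_0^\times(\lambda_\times). \tag{8}
$$

*Equality holds when $v^d=v^\times$ is harmonic.*

*Proof.* We use a decomposition of the optimized Hall–Post type [7]. Let $\mathbf x=\mathbf r_1-\mathbf r_2$, $\mathbf y=\mathbf r_3-\mathbf r_4$ and $\mathbf R=(\mathbf r_1+\mathbf r_2-\mathbf r_3-\mathbf r_4)/2$, with conjugate momenta $\mathbf p_x,\mathbf p_y,\mathbf P$. For $\epsilon,\epsilon'=\pm1$, define

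$$
\mathbf r_{\epsilon\epsilon'}=\mathbf R+\frac{\epsilon\mathbf x+\epsilon'\mathbf y}2,\qquad
\mathbf k_{\epsilon\epsilon'}=\frac1{\sqrt{\lambda_\times}}\left(\frac{\mathbf P}{\sqrt2}+\frac{\epsilon\mathbf p_x+\epsilon'\mathbf p_y}{\sqrt3}\right).
$$

The $\mathbf r_{\epsilon\epsilon'}$ are the four quark-antiquark separations, and each is canonically conjugate to its $\mathbf k_{\epsilon\epsilon'}$. The kinetic energy can be written as

$$
\frac{p_x^2+p_y^2}m+\frac{P^2}{2m}=\frac12\cdot\frac43\,\frac{p_x^2+p_y^2}{m}+\frac14\sum_{\epsilon,\epsilon'}\frac{\lambda_\times k_{\epsilon\epsilon'}^2}{m}.
$$

Thus $H_T$ is a sum of two copies of $\frac12h^d(4/3)$ and four copies of $\frac14h^\times(\lambda_\times)$. Lemma 1 gives Eq. (8).

For a harmonic potential, $M_\ell=C+(\ell+\frac32)\Delta$. The mean of $k$ in Eq. (3) is $\nu(1-q)/q$, so $B_\ell(\lambda)=C+(\ell+\frac32)\Delta\sqrt\lambda$. The bound is therefore $2C+\frac32(\sqrt3+1/\sqrt2)\Delta$. In this case Eq. (5) separates in $\mathbf x,\mathbf y,\mathbf R$, with frequencies $\sqrt3\Delta/2$, $\sqrt3\Delta/2$ and $\Delta/\sqrt2$, and its ground-state energy has the same value. ∎

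In terms of level spacings, the two parts of Eq. (8) are

$$
\begin{aligned}
B_0(4/3)&\simeq M_0+0.19407\,\Delta_1+0.03211\,\Delta_2+0.00499\,\Delta_3+0.00075\,\Delta_4+\cdots,\\
B_0(\lambda_\times)&\simeq M_0+0.31306\,\Delta_1+0.08486\,\Delta_2+0.02169\,\Delta_3+0.00537\,\Delta_4+\cdots .
\end{aligned}
$$

All omitted terms are positive. The resulting bounds appear in Table 2.

**Table 2.** Lower bounds on $\bar{\mathbf 3}\otimes\mathbf 3$ masses in MeV, rounded down, with the input from Table 1 in parentheses. "No recoil" is $M_0^d+M_0^\times$, which follows from the decomposition of Refs. [6,7].

| $s_d$ | State | $J^{PC}$ | No recoil (PDG) | Thm. 1 (PDG) | Thm. 2 (PDG) | Thm. 1 (SR) | Thm. 2 (NR) | Mass in [5], SR / NR |
|---|---|---|---|---|---|---|---|---|
| 1 | $^1S_0$ | $0^{++}$ | 1073 | 1229 | 1509 | 1239 | 1517 | 1044 / 1206 |
| 1 | $^3S_1$ | $1^{+-}$ | 1232 | 1371 | 1620 | 1381 | 1625 | 1361 / 1474 |
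| 1 | $^5S_2$ | $2^{++}$ | 1550 | 1655 | 1842 | 1664 | 1840 | 2040 / 2013 |
| 0 | $^1S_0$ | $0^{++}$ | 755 | 946 | 1214 | 956 | 1223 | – |

We next allow mixing with $\mathbf 6\otimes\bar{\mathbf 6}$. We keep all color-spin states and take the orbital functions to be symmetric in the four positions, as in Ref. [4]. Let

$$
K=\tfrac12\sum_{i<j}c_{ij}P^0_{ij}.
$$

**Theorem 3 (color mixing).** *The projection of $H$ onto fully symmetric orbital functions is block diagonal in the eigenvalues $\eta$ of $K$. In a block with $0\le\eta\le1$, every mass satisfies*

$$
M\ge2M_0^{[\eta]}+\tfrac29\Delta_1^{[\eta]}\quad\text{(general)},\qquad M\ge2B_0^{[\eta]}(3/2)\quad\text{(NR)}. \tag{9}
$$

*If $v^1\ge v^0$, blocks with $\eta<0$ obey the bounds for $\eta=0$.*

*Proof.* Between symmetric functions, the matrix elements of $v^s(r_{ij})$ are the same for all six pairs. On color singlets $\sum_{i<j} c_{ij}=2$. The projected interaction therefore equals that of

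$$
\tfrac13\sum_{i<j}\left[Kv^0(r_{ij})+(1-K)v^1(r_{ij})\right].
$$

In each block this is $\frac13\sum v^{[\eta]}(r_{ij})$, and the Hamiltonian is $\frac16\sum_{i\ne j}h_{i|j}$. Lemma 2, summed over the four triangles, gives $\sum_{i\ne j}e_{i|j}\ge\frac43$. This proves the first bound.

With $\mathbf k_{ij}=(\mathbf p_i-\mathbf p_j)/2$ and zero total momentum,

$$
\sum_ip_i^2=\sum_{i<j}k_{ij}^2 . \tag{10}
$$

The NR Hamiltonian is thus a sum of six copies of $\frac13h^{[\eta]}(3/2)$, and Lemma 1 proves the second bound. Finally, $\eta<0$ and $v^1\ge v^0$ imply $v^{[\eta]}\ge v^1$. ∎

For isovector diquarks with a symmetric orbital function, the Pauli principle pairs color $\bar{\mathbf 3}$ with spin 1 and color $\mathbf 6$ with spin 0. Mixing then occurs only for $S=0$.

In the sextet state, $c_{12}=c_{34}=-\frac14$ and the other $c_{ij}$ equal $\frac58$. Each quark-antiquark pair has an off-diagonal color element of magnitude $3/(4\sqrt2)$ and an off-diagonal element of $P^0_{ij}$ of magnitude $\sqrt3/4$. Both change sign under $1\leftrightarrow2$ or $3\leftrightarrow4$, so the four contributions add. Up to a phase convention,

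$$
K=\frac1{16}\begin{pmatrix}6&3\sqrt6\\3\sqrt6&1\end{pmatrix},\qquad \eta=\frac{7\pm\sqrt{241}}{32}. \tag{11}
$$

This is the chromomagnetic matrix of Ref. [1], shifted and rescaled. For the lighter scalar, $\eta\simeq0.7039$. With PDG input, Eq. (9) gives $M\ge856$ MeV for general kinematics and $M\ge1182$ MeV in the NR case.

## 4 Decay

A compact tetraquark can rearrange into two mesons if it lies above their threshold. The no-recoil bound allows the $^5S_2$ state to lie exactly at the vector-vector threshold. Theorems 1 and 2 instead guarantee a finite energy release $Q=M_T-2M_\rho$:

$$
Q\ge\tfrac29\Delta^1_1\quad\text{(general)},\qquad Q\ge0.507\,\Delta^1_1+0.116\,\Delta^1_2+0.026\,\Delta^1_3\quad\text{(NR)}. \tag{12}
$$

With PDG input these limits are 105 and 292 MeV. No choice of potential can close the $S$-wave channel $\rho\rho$ ($I=0,2$) or $\rho\omega$ ($I=1$), where $\omega$ is degenerate with $\rho$ in this model. We do not calculate widths.

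On the unrestricted color and orbital space, Eq. (1) contains the two-meson continuum, so no bound above threshold can hold there [8]. Our bounds concern compact levels before coupling to that continuum, which is the type of mass calculated in Refs. [2–5].

## 5 Regge trajectories

The meson trajectory also bounds the whole leading tetraquark trajectory.

**Theorem 4 (NR kinematics).** *Every level of $H_T$ with total orbital angular momentum $L$ satisfies*

$$
M\ \ge\ \min\Big[\tfrac12\big(M^d_{n_{12}}+M^d_{n_{34}}\big)+\tfrac14\sum_{i=1,2}\sum_{j=3,4}B^\times_{n_{ij}}(2)\Big], \tag{13}
$$

*where the minimum runs over six non-negative integers $n_{ij}$ with sum $2L$.*

*Proof.* Equation (10) gives the decomposition [7]

$$
H_T=\tfrac12\left[h^d_{12}(1)+h^d_{34}(1)\right]+\tfrac14\sum_{i=1,2}\sum_{j=3,4} h^\times_{ij}(2),
$$

where $h_{ij}$ acts on the canonical pair $(\mathbf r_{ij},\mathbf k_{ij})$. Let $\ell_{ij}$ be the $z$ component of $\mathbf r_{ij}\times\mathbf k_{ij}$, and let $E_n$ be the lowest level of the pair operator in the wave $n$. Since $E_n$ increases with $n$, we have $h_{ij}\ge E_{|\ell_{ij}|}$.

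The six $\ell_{ij}$ do not all commute, but those of disjoint pairs do. For each of the three divisions $ij|kl$ into two pairs, set $N_{ij|kl}=\ell_{ij}+\ell_{kl}$. Then

$$
h_{ij}+h_{kl}\ \ge\ \min_{n+n'=N_{ij|kl}}\big(E_{|n|}+E_{|n'|}\big). \tag{14}
$$

The three vectors $(\mathbf r_i+\mathbf r_j-\mathbf r_k-\mathbf r_l)/2$ form a set of orthogonal internal coordinates. The $z$ components $L_{ij|kl}$ of their angular momenta commute and add up to $L_z$. Moreover $N_{ij|kl}=L_z-L_{ij|kl}$. The three operators $N_{ij|kl}$ therefore commute and add up to $2L_z$.

Take the member of the multiplet with $L_z=L$, and diagonalize the three right-hand sides of Eq. (14) simultaneously. This bounds the mass below by the minimum of $\sum c_{ij}E_{|n_{ij}|}$ over integers with sum $2L$. Since $\sum|n_{ij}|\ge2L$ and $E_n$ increases, the minimum is attained at non-negative $n_{ij}$. Lemma 1 completes the proof. ∎

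For a spin-independent harmonic potential, Eq. (13) equals $2M_0+\frac32(\sqrt2-1)\Delta+L\Delta/\sqrt2$. This has the exact slope and lies less than $0.038\,\Delta$ below the exact level for every $L$.

## 6 Results and Discussions

### 6.1 Accuracy of the bounds

The accuracy of Theorem 2 can be checked against the trial state $|\psi|^2\propto\exp[-a(x^2+y^2)-\gamma R^2]$. For $v^d=v^\times=v$, it gives

$$
M_T\le4m+\frac{3a+3\gamma/4}{m}+g(a)+g(\beta),\qquad\frac1\beta=\frac1\gamma+\frac1{2a}, \tag{15}
$$

where $g(\beta)$ is the average of $v$ with the normalized weight $e^{-\beta r^2}$.

Take $m=1$ and $v=r$, so that $g(\beta)=2/\sqrt{\pi\beta}$. The standard lowest eigenvalues of $p^2+r$ for $\ell=0,1,2,3$ are $2.3381$, $3.3613$, $4.2482$ and $5.0509$. Theorem 2, together with Eq. (15) at $a=0.42$ and $\gamma=0.68$, gives

$$
5.320\le M_T-4m\le5.352 .
$$

The no-recoil bound is $4.676$. Four meson masses thus recover at least 95% of the energy above threshold. For $\Delta_1=500$ MeV, the remaining interval is 16 MeV wide. The constant $\frac19$ in Theorem 1 is not claimed to be optimal.

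A separate issue is how well Eq. (1) describes nature. For a baryon made of three spin-triplet pairs, $H=\frac14\sum_{i\ne j}h_{i|j}$, and Lemma 2 gives $M\ge\frac32M_0^1+\frac16\Delta_1^1$. The NR Hall–Post decomposition [7] and Lemma 1 give $M\ge\frac32B^1_0(4/3)$. With PDG input these limits are about 1242 and 1322 MeV, which exceed the $\Delta(1232)$ mass by 10 and 90 MeV. The pairwise color rule therefore has errors of at least this size for light baryons, and comparisons with experiment should allow for similar errors. Instanton, meson-exchange, annihilation and many-body forces lie outside the theorems.

### 6.2 Tetraquark

**A. $^1S_0$ State.** The SR and NR masses of Ref. [5] lie about 195 and 311 MeV below the bounds obtained from that paper's own meson tables. No four-body Hamiltonian (5) with those meson levels can produce them.

With PDG input, this configuration lies above 1229 MeV for any kinematics. Within the model, it therefore cannot be the $a_0(980)$, $f_0(980)$ or $X(1070)$, as proposed in Ref. [5]. With the sextet mixing of Theorem 3, the exclusion persists for NR kinematics but is not established for general kinematics.

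For isoscalar diquarks, the diagonal entries in Eq. (11) become $10/16$ and $15/16$, so $\eta=(25\pm\sqrt{241})/32$. The larger eigenvalue exceeds one, and Theorem 3 does not apply to it. It belongs to Jaffe's light nonet [1], which our results leave open.

**B. $^3S_1$ State.** The masses 1361 and 1474 MeV of Ref. [5] both satisfy the no-recoil bound. They violate Theorems 1 and 2 by about 20 and 150 MeV, respectively.

**C. $^5S_2$ State.** The NR bound is 1.84 GeV for either input. The predictions of Refs. [2,3,5], which range from 1.91 to 2.04 GeV, satisfy it.

An upper bound follows for the parameters printed in Ref. [5]. In GeV units these give $m=0.37$ and

$$
v^1=-\frac{1.2667}{r}+0.1325\,r-0.47+1.9899\,e^{-0.6889r^2}.
$$

Their attractive $1/r^2$ correction is omitted, and would only lower the trial energy. At $a=0.072$ and $\beta=0.060$, Eq. (15) gives

$$
M_T\le1.4800+0.7923-0.2384-0.1646<1.870\ \text{GeV}.
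$$

The four-body mass for this potential is thus at least 140 MeV below the pointlike-diquark value of 2013 MeV. This weakens the mass argument for identifying the state with the $a_2$ and $f_2$ resonances near 2.0 GeV. The upper bound uses the printed potential, whereas Table 2 uses the printed masses, so the two are separate statements.

**D. $P$-wave States.** For $L=1$, $s_d=1$ and the NR input, the minimum in Eq. (13) occurs when one quark-antiquark pair has $n_{ij}=2$. The bound is then

$$
M\ge M_0^1+\tfrac34B_0^\times(2)+\tfrac14B_2^\times(2).
$$

It gives 1828, 1890 and 2015 MeV for the $^1P$, $^3P$ and $^5P$ centroids. The corresponding centroids in Ref. [5] lie near 2.3–2.4 GeV and are consistent with these limits.

## Conclusion

Within the color-additive quark model, meson masses alone force compact all-light tetraquarks well above the earlier potential-independent bound. For the $\bar{\mathbf 3}\otimes\mathbf 3$ ground states with PDG input, the gain is about 105–190 MeV for arbitrary kinematics and 290–460 MeV for non-relativistic kinematics. The non-relativistic bound is exact for harmonic confinement and recovers at least 95% of the energy above threshold for linear confinement.

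The bounds rule out the scalar and axial-vector ground-state masses of Ref. [5] as solutions of the corresponding four-body problem. Since the proofs use only the equality of the quark masses, they apply equally to $ss\bar s\bar s$, $cc\bar c\bar c$ and $bb\bar b\bar b$. The optimal constant in Theorem 1 and the mass shifts caused by the two-meson continuum remain open.

## Data Availability Statement

No data were generated. All numerical values follow from the displayed formulas and the quoted inputs.
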